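\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{Algebraic A-hypergeometric functions\\ and a Fourier integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Beukers' theorem that an irreducible A-hypergeometric
system has only algebraic solutions precisely when every conjugate of its
parameter has the maximal number of apexpoints. The original proof rests on Katz's
theorem about the $p$-curvature conjecture. We replace it by the positivity of a
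Fourier integral.
\end{abstract}

\parindent=0pt
\parskip=4pt

\section{Introduction}
The algebraic hypergeometric functions of one variable were determined by Schwarz
\cite{Sch} for ${}_2F_1$ and by Beukers and Heckman \cite{BH} for ${}_{p+1}F_p$.
In \cite{B1} Beukers found one criterion which also covers the functions of Appell,
Lauricella and Horn. Its setting is the theory of Gel'fand, Kapranov and Zelevinsky
\cite{GZK}, which we recall first.

Let $A=\{a_1,\ldots,a_N\}\subset\Z^r$ and let $C$ be the real cone spanned by $A$.
We write $\N=\Z_{\ge0}$, and $Am=\sum_im_ia_i$ for $m\in\Z^N$. Throughout we assume that
\begin{itemize}
\item[i)] $A$ generates the group $\Z^r$,
\item[ii)] some linear form $h$ takes the value $1$ on all of $A$,
\item[iii)] $C\cap\Z^r=\N A$.
\end{itemize}
For $\alpha\in\Q^r$ the A-hypergeometric system $H_A(\alpha)$ consists of the
following equations for a function $F(v_1,\ldots,v_N)$, where
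$\partial_i=\partial/\partial v_i$:
$$\partial^mF=\partial^{m'}F\quad(m,m'\in\N^N,\ Am=Am'),\qquad
\sum_i(v_i\partial_iF)\,a_i=F\,\alpha.$$
These are the box equations and the Euler equations. Let $n$ be the normalised volume
of the convex hull of $A$, that is, the sum of $|\det(a_i)_{i\in J}|$ over the
simplices $J$ of a triangulation.

The {\it denominator} of $\alpha$ is its order $D$ in $\Q^r/\Z^r$, and its
{\it conjugates} are the vectors $k\alpha$ with $\gcd(k,D)=1$. We call $\alpha$
{\it non-resonant} if $\alpha+\Z^r$ misses the boundary of $C$. Describe $C$ by
inequalities $\rho\ge0$, with one primitive integral form $\rho$ for each facet.
Then non-resonance means that no $\rho(\alpha)$ is an integer, so it is inherited by the
conjugates. We call $A$ a {\it pyramid} if all its points but one lie in a linear
hyperplane. Like \cite{B1}, we take two basic facts about $H_A(\alpha)$ from the literature.

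\begin{theorem}[GKZ \cite{GZK}, Adolphson \cite{Ad}]\label{rank}
There is a polynomial $E\ne0$, depending only on $A$, such that for every $\alpha$ the
holomorphic solutions of $H_A(\alpha)$ form a local system of rank $n$ on the set
$E(v)\ne0$.
\end{theorem}

\begin{theorem}[Beukers \cite{B2}, Schulze--Walther \cite{SW}]\label{resonance}
If $A$ is not a pyramid and $H_A(\alpha)$ is irreducible, then $\alpha$ is non-resonant.
\end{theorem}

Put $K_\alpha=(\alpha+\Z^r)\cap C$. An {\it apexpoint} is a point $u\in K_\alpha$ which
lies in $u'+C$ for no other $u'\in K_\alpha$. By (iii) this says that $u-a_i\notin C$ for
all $i$. The number $\sigma(A,\alpha)$ of apexpoints is the {\it signature}. It is at most
$n$ (Lemma \ref{apex}). We shall prove the main theorem of \cite{B1}.

\begin{theorem}[Beukers]\label{main}
Let $\alpha\in\Q^r$ have denominator $D$ and let $H_A(\alpha)$ be irreducible. Then all
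solutions of $H_A(\alpha)$ are algebraic over $\C(v_1,\ldots,v_N)$ if and only if
$\sigma(A,k\alpha)=n$ for all $k$ with $1\le k<D$ and $\gcd(k,D)=1$.
\end{theorem}

The proof in \cite{B1} classifies the polynomial solutions modulo $p$ and constructs
higher-dimensional Pochhammer cycles. It then invokes Katz's proof of the $p$-curvature
conjecture for Picard--Fuchs systems \cite{K1,K2}, which depends on Hodge theory.

For the hard direction we return to the plan of \cite{BH}: a monodromy group which is
integral and unitary is finite. Our contribution is a direct proof of unitarity. The
invariant Hermitian form is given by the integrals
$$\int_{(\C^*)^r}t^b\,\bar t^{\,b'}\,e^{f-\bar f}\,d\mu(t),\qquad f=\sum_iv_it^{a_i},$$
where $b,b'$ are apexpoints and $\mu$ is Haar measure. As Fourier transforms they exist
as distributions in $v$ and are automatically single-valued. Their positivity reduces
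to that of a Gaussian integral, because apexpoints have coordinates between $0$ and $1$.
The same integrals bound the growth of the solutions. Thus we need no Hodge theory,
$\Gamma$-series, explicit cycles, intersection numbers or regularity theorem.
Besides Theorems \ref{rank} and \ref{resonance} and textbook material, we use only
the algebraic de Rham theorem and the generic local triviality of algebraic maps.
Both are stated in Section \ref{euler}.

The closest earlier work on the Hermitian form is that of Goto and Matsubara-Heo
\cite{GM}. They compute its signature for sufficiently generic parameters from
intersection numbers of twisted cycles, proving a conjecture of Beukers and Verschoor
\cite{B3,Vs}. We do not use their formula. Hypergeometric integrals over $\C$ and other
local fields were studied by Gel'fand, Graev and Retakh \cite{GGR}, and it is a familiar
principle that such integrals over $\C$ are sesquilinear in holomorphic solutions, see for
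instance \cite{DP}. For the easy direction we keep the idea of \cite{B1}, Eisenstein's
theorem followed by a count modulo $p$, but we shorten the count. Sections
\ref{contiguity} and \ref{euler} contain known results, which we prove in the form we need.

\section{A simple example}\label{example}
For a test function $\chi\in C_c^\infty(\C^N)$ we normalise the Fourier transform by
$$\hat\chi(\xi)=\int_{\C^N}\chi(v)\,e^{v\cdot\xi-\overline{v\cdot\xi}}\,dv,$$
with $dv$ Lebesgue measure. It is a rapidly decreasing function.

Take $r=N=1$ and $A=\{1\}$. The solution of $H_A(-\lambda)$ is $v^{-\lambda}$, and a
non-resonant $\lambda$ is an apexpoint when $0<\lambda<1$. For such $\lambda$ we have the
classical formula
\begin{equation}\label{riesz}
\int_\C|\xi|^{2\lambda}\,\hat\chi(\xi)\,\frac{d\xi}{|\xi|^2}
=\pi\,\frac{\Gamma(\lambda)}{\Gamma(1-\lambda)}\int_\C|v|^{-2\lambda}\chi(v)\,dv .
\end{equation}
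To prove it, integrate the Gaussian identity
$$\int_\C e^{-s|\xi|^2}\hat\chi(\xi)\,d\xi=\frac\pi s\int_\C e^{-|v|^2/s}\chi(v)\,dv$$
against $s^{-\lambda}ds$ over $s>0$. So in this example the integral of the introduction
is a {\it positive} multiple of $|v^{-\lambda}|^2$. The general case will be reduced to this one.

\section{Contiguity}\label{contiguity}
From now on $\beta\in\Q^r$ is non-resonant with denominator $D$, and we write
$\Lambda=\beta+\Z^r$ and $K=K_\beta$. Following Dwork \cite{Dw} and Gel'fand and Graev
\cite{GG} we treat all parameters in $\Lambda$ together. A {\it family} is a collection
$(\Phi_u)_{u\in\Lambda}$ of holomorphic functions, on a small ball where $E\ne0$, such that
\begin{equation}\label{family}
\partial_i\Phi_u=\Phi_{u+a_i}\quad(1\le i\le N),\qquad
\Phi_u\,u+\sum_iv_i\Phi_{u+a_i}\,a_i=0 .
\end{equation}
Then $\Phi_u$ solves $H_A(-u)$. Let $V_\beta$ be the space of families. The next two
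statements amount to Dwork's contiguity theorem, and the argument is that of
\cite[Section 2]{B2}.

\begin{lemma}\label{descent}
Let $x,y\in\Lambda$. Suppose that functions $\phi,c_1,\ldots,c_N$ on $x+\N A$, with values
in a commutative $\Q$-algebra, satisfy
$$\phi(u)\,u+\sum_ic_i(u)\,\phi(u+a_i)\,a_i=0$$
for all $u$. Then $\phi(x)$ is a linear combination of values of $\phi$ at points of
$y+\N A$, with coefficients that are polynomials in the $c_i(u)$.
\end{lemma}

{\bf Proof}. We use induction on $d(x)=\sum_\rho\max(0,\rho(y-x))$. If $d(x)=0$, then
$x\in y+\N A$ by (iii). Otherwise choose a facet form with $\rho(y-x)>0$ and apply it to
the relation at $u=x$. Since $\rho(x)\ne0$, this expresses $\phi(x)$ in terms of those
$\phi(x+a_i)$ with $\rho(a_i)>0$. For these $i$ we have $d(x+a_i)<d(x)$.\qed

\begin{proposition}\label{families}
For every $x\in\Lambda$ the map $\Phi\mapsto\Phi_x$ is an isomorphism from $V_\beta$ onto
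the solution space of $H_A(-x)$. If one member of a family is algebraic, then all are.
\end{proposition}

{\bf Proof}. Let $F$ solve $H_A(-x)$. By the box equations $\phi(x+Am)=\partial^mF$ is well
defined for $m\in\N^N$. It solves $H_A(-x-Am)$, so Lemma \ref{descent} applies with
$c_i=v_i$. Taking $y=x+a_i$ we see that $\partial_iF=0$ implies $F=0$. By Theorem
\ref{rank}, $\partial_i$ is therefore a bijection from the solutions of $H_A(-x)$ to those of
$H_A(-x-a_i)$. This holds for all $x$, so $\partial^mF$ makes sense for all $m\in\Z^N$ and
depends only on $Am$. Hence $\Phi_{x+Am}=\partial^mF$ is the unique family with
$\Phi_x=F$. Finally, by the Lemma every $\Phi_x$ is a $\Q[v]$-linear combination of
derivatives of any given $\Phi_y$.\qed

In particular $V_\beta$ has dimension $n$ and carries the monodromy of $H_A(-\beta)$.

\section{The signature}\label{signature}
Fix generic weights $w_1,\ldots,w_N\in\R$. They define a regular triangulation of the convex
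hull of $A$, see \cite[Chapter 7]{GKZbook}. This means that for each of its simplices
$J\subset\{1,\ldots,N\}$, $|J|=r$, there is a linear form $\ell_J$ with
$$\ell_J(a_i)=w_i\quad(i\in J),\qquad\ell_J(a_i)<w_i\quad(i\notin J).$$
The cones $C_J$ spanned by the $a_i$, $i\in J$, cover $C$ and have disjoint interiors. Put
$\nu=\max_J\ell_J$. On $C$ we have $\ell_J=\nu$ exactly at the points of $C_J$.

Let $B$ be the set of points of $K$ where $h$ is minimal. They are apexpoints. The count
which opens the next proof is the one in \cite{B1}; for (a) compare \cite[Section 2]{Bod}.

\begin{lemma}\label{apex}
For any parameter the signature is at most $n$. If $\beta$ is non-resonant and
$\sigma(A,\beta)=n$, then the following hold.
\begin{itemize}
\item[a)] Each apexpoint $b$ lies in only one cone $C_{J(b)}$, and
$b=\sum_{i\in J(b)}\lambda_i(b)a_i$ with $0<\lambda_i(b)<1$.
\item[b)] The points $b+a_i$ with $b\in B$ and $i\in J(b)$ are distinct and exhaust $B+A$.
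\item[c)] For $b\in B$ the number $e(b,i)=\nu(b)+w_i-\nu(b+a_i)$ is zero if $i\in J(b)$
and positive otherwise.
\end{itemize}
\end{lemma}

{\bf Proof}. An apexpoint in $C_J$ lies in the block
$\Pi_J=\{\sum_{i\in J}\lambda_ia_i:0\le\lambda_i<1\}$, which contains $|\det(a_i)_{i\in J}|$
points of any coset of $\Z^r$. This gives the bound. If equality holds, then every point of
$\Lambda\cap\Pi_J$ is an apexpoint and no apexpoint lies in two cones. A boundary point of
$C_J$ lies in a second cone or on the boundary of $C$. Thus non-resonance gives (a).

Let $u\in B+A$ lie in $C_J$. Write $u=b+\sum_{i\in J}m_ia_i$ with $b\in\Lambda\cap\Pi_J$
and $m_i\in\N$. Since $b$ is an apexpoint and $u$ is not, $m\ne0$. Comparing values of $h$
we find $b\in B$ and $\sum m_i=1$. By (a), any point $b+a_i$ with $i\in J(b)$ is interior to
$C_{J(b)}$. So it determines $J(b)$, and its coordinates then determine $b$ and $i$. This
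proves (b).

If $b+a_i\in C_J$, then $e(b,i)=(\nu(b)-\ell_J(b))+(w_i-\ell_J(a_i))$. Both terms are
non-negative, and both vanish precisely when $J=J(b)$ and $i\in J$. This proves (c).\qed

We put $\lambda_i(b)=0$ for $i\notin J(b)$. For $\eps>0$ we shall use the rescaling
\begin{equation}\label{scale}
v_i=\eps^{w_i}z_i,\qquad\Phi^\eps_u(z)=\eps^{\nu(u)}\Phi_u(v),
\end{equation}
where $z$ runs over the compact set $Z=\{z\in\C^N:\frac12\le|z_i|\le2\text{ for all }i\}$.

\begin{proposition}\label{pfaff}
Suppose $\sigma(A,\beta)=n$. There are a polynomial $\Delta\ne0$ and square matrices
$\Omega_i(v)$, indexed by $B$ and holomorphic on $U=\{v:\Delta(v)\ne0\}$, with the following
properties.
\begin{itemize}
\item[a)] If functions or distributions $\Phi_u$ satisfy (\ref{family}) for all $u\in B$, then
the column $\Phi_B=(\Phi_b)_{b\in B}$ satisfies $\partial_i\Phi_B=\Omega_i\Phi_B$ on $U$.
\item[b)] For small $\eps$ the rescaling (\ref{scale}) maps $Z$ into $U$. It turns $\Omega_i$
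into a matrix $\Omega_i^\eps(z)$ which tends to ${\rm diag}(-\lambda_i(b)/z_i)_{b\in B}$,
uniformly on $Z$, as $\eps\to0$.
\item[c)] We have $|B|=n$. For a basis $\Phi^{(1)},\ldots,\Phi^{(n)}$ of $V_\beta$, the matrix
$Y=(\Phi^{(j)}_b)$ continues analytically along every path in $U$ and is invertible there.
\end{itemize}
\end{proposition}

{\bf Proof}. By Lemma \ref{apex}(b), the vector equations in (\ref{family}) with $u\in B$ are
$r|B|$ linear equations for the $r|B|$ unknowns $\Phi_u$, $u\in B+A$. Let $\Delta$ be the
determinant of this system. Solving it where $\Delta\ne0$ expresses
$\partial_i\Phi_b=\Phi_{b+a_i}$ in terms of $\Phi_B$, which defines $\Omega_i$ and gives (a).
After rescaling, the equations read
$$\frac{\partial\Phi_b^\eps}{\partial z_i}=\eps^{e(b,i)}\Phi^\eps_{b+a_i},\qquad
\Phi_b^\eps\,b+\sum_i\eps^{e(b,i)}z_i\Phi^\eps_{b+a_i}\,a_i=0 .$$
Their coefficients are continuous at $\eps=0$, where only the terms with $i\in J(b)$ survive.
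The linear system then splits into one block for each $b$, with the unique solution
$z_i\Phi^0_{b+a_i}=-\lambda_i(b)\Phi^0_b$ for $i\in J(b)$. By continuity it is uniquely
solvable for small $\eps$ and all $z\in Z$. Hence $\Delta\ne0$, and (b) follows.

By (a) and Proposition \ref{families}, a family is determined by the value of $\Phi_B$ at one
point of $U$. So $n\le|B|\le\sigma(A,\beta)=n$ and $Y$ is invertible. The system in (a) is
therefore integrable, and $Y$ is a fundamental matrix for it.\qed

\section{Mod $p$ solutions}\label{modp}
\begin{proposition}\label{necessary}
If all families in $V_\beta$ are algebraic, then $\sigma(A,k\beta)=n$ for every $k$ prime
to $D$.
\end{proposition}

{\bf Proof}. Take a basis $\Phi^{(1)},\ldots,\Phi^{(n)}$ of $V_\beta$. Each of the finitely
many functions $F=\Phi_b^{(j)}$, with $b$ an apexpoint of $K$, satisfies an irreducible
polynomial equation $P(v,F)=0$. Fix a point $v$ at which none of the numbers
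$(\partial P/\partial F)(v,F(v))$ is zero. The recursion for the Taylor coefficients of $F$ at
$v$ requires division by this number only (Eisenstein's argument). So, with
$\phi_j(u)=\Phi^{(j)}_u(v)$, there is a finitely generated ring $R\subset\C$ which contains
$1/D$, the $v_i$, and all the Taylor coefficients
$$\phi_j(b+Am)/m!\qquad(m\in\N^N).$$
Every point of $K$ has the form $b+Am$. Hence $\phi_j$ maps $K$ into $R$, and maps $pa_i+K$
into $pR$ for every prime $p$. By Proposition \ref{families} the $\phi_j$ are linearly
independent on $K$. We adjoin to $R$ the inverse of a non-zero $n\times n$ minor of
$(\phi_j(u))$.

By the Nullstellensatz $R$ maps to a number field, hence to a field $\F$ of characteristic $p$
for every large prime $p$. By Dirichlet's theorem we may take $kp\equiv1\pmod D$. We obtain
an $n$-dimensional space of functions $\phi:K\to\F$ such that
\begin{equation}\label{reduced}
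\phi(u)\,u+\sum_iv_i\phi(u+a_i)\,a_i=0,\qquad\phi(u+pa_i)=0\qquad(u\in K).
\end{equation}
They have finite support. Now imitate the Taylor expansion from $v$ to the origin, and put
$$\phi^*(u)=\sum_{0\le m_1,\ldots,m_N<p}\frac{(-v)^m}{m!}\,\phi(u+Am).$$
The map $\phi\mapsto\phi^*$ is injective, since $\phi^*=\phi$ at a point of the support of
$\phi$ where $h$ is maximal. Also $\phi^*$ vanishes on each $pa_i+K$.

Multiply the first equation of (\ref{reduced}) at the point $u+Am$ by $(-v)^m/m!$ and sum
over $m$. The result is
$$\phi^*(u)\,u+\sum_i\Big(\sum_m\frac{(-v)^m}{m!}
\big(m_i\phi(u+Am)+v_i\phi(u+Am+a_i)\big)\Big)a_i=0 .$$
The inner sum telescopes in $m_i$, leaving only values of $\phi$ on $pa_i+K$, which are zero.
Hence $\phi^*(u)\,u=0$ in $\F^r$.

Suppose $\phi^*(u)\ne0$. Then $u=pu'$ with $u'\in D^{-1}\Z^r\cap C$, and
$u'\equiv ku\equiv k\beta\pmod{\Z^r}$. Moreover $u-pa_i\notin K$, so $u'-a_i\notin C$ for all
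$i$. Thus $u'$ is an apexpoint of $K_{k\beta}$. We have $n$ independent functions supported
on a set of $\sigma(A,k\beta)$ points, so $\sigma(A,k\beta)\ge n$. Lemma \ref{apex} gives
equality.\qed

\section{Proof of the main theorem}
The converse rests on two propositions, proved in Sections \ref{hermite} and \ref{euler}.
Monodromy may be computed on any non-empty Zariski open set on which the solutions are
holomorphic, since shrinking such a set does not change the monodromy group.

\begin{proposition}\label{unitary}
If $\sigma(A,\beta)=n$, then the monodromy group of $V_\beta$ preserves a positive definite
Hermitian form. If in addition this group is finite, then all families are algebraic.
\end{proposition}

\begin{proposition}\label{integral}
With respect to a suitable basis, monodromy acts on
$V=\bigoplus_{k\in(\Z/D\Z)^*}V_{k\beta}$ by integer matrices.
\end{proposition}

{\bf Proof} of Theorem \ref{main}. First let $\alpha$ be non-resonant, so that $D>1$. Take
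$\beta=-\alpha$, which has the same conjugates as $\alpha$. By Proposition \ref{families}, the
solutions of $H_A(\alpha)$ are algebraic if and only if the families in $V_\beta$ are. If they
are, all conjugates have signature $n$ by Proposition \ref{necessary}. Conversely, suppose all
conjugates have signature $n$. By Propositions \ref{unitary} and \ref{integral} the monodromy
group of $V$ is a bounded group of integer matrices, hence finite. The second part of
Proposition \ref{unitary} shows that the families in $V_\beta$ are algebraic.

By Theorem \ref{resonance} only pyramids remain, and we use induction on $r$. For $r=1$ the
solution is a rational power of $v_1$ and every signature is $1=n$. Let $r>1$ and let $a_N$
lie outside the span of $A'=A\setminus\{a_N\}$. Then $\Z^r=\Z A'\oplus\Z a_N$, and $A'$
satisfies (i)--(iii) in $\Z A'$ and has volume $n$. Write $\alpha=\alpha'+ca_N$ accordingly.
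The solutions of $H_A(\alpha)$ are $v_N^c$ times those of $H_{A'}(\alpha')$, so irreducibility
and algebraicity are the same for the two systems. The apexpoints for $k\alpha$ are those for
$k\alpha'$, translated by $(kc-\lfloor kc\rfloor)a_N$. Finally, the denominator $D'$ of
$\alpha'$ divides $D$, and every unit modulo $D'$ lifts to a unit modulo $D$. So the theorem for
$A'$ implies the theorem for $A$. (If $D'=1$, then $\alpha'$ is resonant and the reduction
continues down to $r=1$, so all signatures are $1=n$.)\qed

\section{An invariant Hermitian form}\label{hermite}
In this section we prove Proposition \ref{unitary}, in four steps. Let $T=(\C^*)^r$, with Haar
measure $\mu$, and write $t^A=(t^{a_1},\ldots,t^{a_N})$.

{\it Construction}. For $u,u'\in K$ the function $t^u\bar t^{\,u'}=t^{u-u'}|t|^{2u'}$ is
single-valued on $T$. Define a distribution $G_{u,u'}$ on $\C^N$ by
$$\langle G_{u,u'},\chi\rangle=\int_Tt^u\,\bar t^{\,u'}\,\hat\chi(t^A)\,d\mu(t).$$
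The integral converges absolutely. Indeed, $u+u'$ is interior to $C$, so it equals
$\sum\kappa_ia_i$ with all $\kappa_i>0$. The integrand is then bounded by a Schwartz seminorm
of $\hat\chi$ times $\prod_i\min(|t^{a_i}|,|t^{a_i}|^{-1})^{\kappa_i}$, which decays
exponentially in $(\log|t_1|,\ldots,\log|t_r|)$.

Differentiation gives $\partial_iG_{u,u'}=G_{u+a_i,u'}$. The invariance of $\mu$ gives
$$G_{u,u'}(s^{a_1}v_1,\ldots,s^{a_N}v_N)=s^{-u}\,\bar s^{\,-u'}\,G_{u,u'}(v)\qquad(s\in T).$$
Applying $\partial/\partial s_j$ at $s=1$, we see that for fixed $u'$ the $G_{u,u'}$ satisfy
(\ref{family}) for all $u\in K$. Consider the matrix $G=(G_{b,b'})_{b,b'\in B}$. Complex
conjugation interchanges $b$ and $b'$ and replaces $t^A$ by $-t^A$. The sign is undone by the
translation of $T$ which multiplies each character $t^x$ by $(-1)^{h(x)}$. This translation
fixes $t^{b'}\bar t^{\,b}$, because $h(b)=h(b')$. So $G$ is Hermitian, and Proposition
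\ref{pfaff}(a) yields
\begin{equation}\label{flat}
\partial_iG=\Omega_iG,\qquad\bar\partial_iG=G\,\Omega_i^*\qquad\text{on }U.
\end{equation}
It follows that all first derivatives of the distribution $Y^{-1}G(Y^*)^{-1}$ vanish. Hence
$G$ is real analytic on $U$, and
$$G=YWY^*$$
with a constant Hermitian matrix $W$. Continuation along a loop replaces $Y$ by $YM$ and does
not change $G$. Thus $MWM^*=W$ for all monodromy matrices $M$. To see that $W$ is positive
definite, it suffices to find one point of $U$ where $G$ is.

{\it The diagonal entries}. In the coordinates (\ref{scale}) put
$G^\eps_{b,b'}(z)=\eps^{\nu(b)+\nu(b')}G_{b,b'}(v)$. Take $\chi(z)=\prod_i\chi_0(z_i)$, where
$\chi_0\ge0$ is smooth, has integral $1$, and is supported in $\frac12<|z|<2$. Let $b\in B$ and
$J=J(b)$. Translating $T$ so that each $t^x$ is multiplied by $\eps^{-\ell_J(x)}$, we get
$$\langle G^\eps_{b,b},\chi\rangle=\int_T\ \prod_{i\in J}|t^{a_i}|^{2\lambda_i(b)}
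\hat\chi_0(t^{a_i})\ \prod_{i\notin J}\hat\chi_0\big(\eps^{w_i-\ell_J(a_i)}t^{a_i}\big)\,d\mu(t).$$
The second product is bounded by $1$ in absolute value and tends pointwise to $1$ as
$\eps\to0$. The map $t\mapsto(t^{a_i})_{i\in J}$ is a finite covering of tori, so the first
product is integrable. Its integral is a positive constant times a product of $r$ integrals
(\ref{riesz}), each with $0<\lambda<1$. By dominated convergence,
\begin{equation}\label{positive}
\lim_{\eps\to0}\ \langle G^\eps_{b,b},\chi\rangle\quad\text{exists and is positive.}
\end{equation}

{\it Positivity}. On $Z$ the matrix $G^\eps$ satisfies (\ref{flat}) with $\Omega_i^\eps$ in
place of $\Omega_i$. Let $g_\eps$ be its norm at the point ${\bf1}=(1,\ldots,1)$. By
(\ref{positive}), $g_\eps\ne0$ for small $\eps$. Choose a sequence $\eps\to0$ along which
$G^\eps({\bf1})/g_\eps$ converges to a matrix $(c_{b,b'})\ne0$. Solutions of linear ordinary
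differential equations depend continuously on their coefficients and initial values. We apply
this along paths of bounded length in $Z$ starting at ${\bf1}$. By Proposition \ref{pfaff}(b),
$G^\eps/g_\eps$ converges uniformly on $Z$ to the matrix with entries
$$c_{b,b'}\,z^{-\lambda(b)}\,\bar z^{\,-\lambda(b')},$$
and these entries are single-valued on $Z$. For $b\ne b'$ the vector $\lambda(b)-\lambda(b')$
is non-zero and lies in $(-1,1)^N$. It is therefore not integral, which forces $c_{b,b'}=0$.
On the diagonal we have
$$\langle G^\eps_{b,b},\chi\rangle/g_\eps\ \longrightarrow\
c_{b,b}\int|z^{-\lambda(b)}|^2\chi(z)\,dz .$$
By (\ref{positive}), $1/g_\eps$ has a finite limit and every $c_{b,b}$ is a positive multiple
of that limit. As the $c_{b,b}$ are not all zero, they are all positive. Hence
$G^\eps({\bf1})$ is positive definite for some $\eps$, and so is $W$. This proves the first
assertion of Proposition \ref{unitary}.

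{\it Growth}. Change the basis of $V_\beta$ so that $W=1$, and fix $b\in B$. Then
$G_{b,b}=\sum_j|\Phi_b^{(j)}|^2$ on $U$, for every branch of $Y$. Now let $\chi\ge0$ be a
radial test function of integral $1$ supported in the open unit ball. If the ball of radius
$\delta$ about $v^0$ lies in $U$, put $\chi_\delta(v)=\delta^{-2N}\chi((v-v^0)/\delta)$. The
mean value inequality gives
$$|\Phi_b^{(j)}(v^0)|^2\le\langle G_{b,b},\chi_\delta\rangle
\le\int_T|t^b|^2\,|\hat\chi(\delta t^A)|\,d\mu(t)={\rm const}\cdot\delta^{-2h(b)},$$
where the last step is again a translation of $T$. We may take for $\delta$ a small constant
times $|\Delta(v^0)|(1+|v^0|)^{-\deg\Delta}$. So for an integer $m\ge h(b)$, all branches of
$\Delta^m\Phi_b^{(j)}$ are bounded on $U$ by a polynomial in $|v|$. If the monodromy is finite,
there are finitely many branches. Their elementary symmetric functions extend to $\C^N$ by
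Riemann's theorem, and are polynomials by Liouville's theorem. Hence the $\Phi_b^{(j)}$ are
algebraic, and by Proposition \ref{families} so are all families.\qed

\section{Euler integrals}\label{euler}
It remains to prove Proposition \ref{integral}. We identify the solutions with cycles, as in
\cite[Theorem 2.10]{GKZ}. The argument through de Rham cohomology is in the spirit of
\cite{Dw,Ad,AS}. We use two general facts.

{\it Grothendieck} \cite{Gr}: for a smooth affine complex variety $X$ of dimension $d$,
integration identifies $H_d(X,\C)$ with the dual of $\Omega^d(X)/d\Omega^{d-1}(X)$, where
$\Omega^\bullet(X)$ denotes the algebraic differential forms.

{\it Verdier} \cite[Corollaire 5.1]{Ver}: a morphism of complex algebraic varieties is a
locally trivial topological fibration over a dense Zariski open subset of the base.

{\bf Proof} of Proposition \ref{integral}. Choose coordinates on $\Z^r$ with $h(u)=u_1$. The
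torus with character group $\Lambda'=\Z^r+\Z\beta$ is a cyclic covering of $T$ of degree $D$.
A generator $\tau$ of the covering group multiplies $t^u$ by $\zeta^k$ for $u\in k\beta+\Z^r$,
where $\zeta=e^{2\pi i/D}$. Let $X_v$ be the hypersurface $1+\sum_iv_it^{a_i}=0$ in this torus.
Its equation has the form $t_1=1/q_v(t_2,\ldots,t_r)$, where $q_v=-\sum_iv_it^{a_i}/t_1$. So
$X_v$ is smooth and affine, with local coordinates $t_2,\ldots,t_r$, and on it
$t^u=t_2^{u_2}\cdots t_r^{u_r}q_v^{-h(u)}$. Hence, for $2\le j\le r$,
\begin{equation}\label{derivatives}
t_j\frac{\partial t^u}{\partial t_j}=u_jt^u+h(u)\sum_i(a_i)_j\,v_it^{u+a_i},\qquad
\frac{\partial t^u}{\partial v_i}=h(u)\,t^{u+a_i}.
\end{equation}
Put $\omega=dt_2/t_2\wedge\cdots\wedge dt_r/t_r$. The $t^u\omega$ with $u\in\Lambda'$ span the
forms of top degree, subject only to the equation of $X_v$. The exact forms are spanned by the
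$(t_j\,\partial t^u/\partial t_j)\,\omega$. By Grothendieck's theorem the periods
$I(u)=\int_\gamma t^u\omega$ therefore identify the classes $\gamma\in H_{r-1}(X_v,\C)$ with the
functions $I:\Lambda'\to\C$ such that
\begin{equation}\label{periods}
I(u)+\sum_iv_iI(u+a_i)=0,\qquad I(u)\,u+h(u)\sum_iv_iI(u+a_i)\,a_i=0 .
\end{equation}
(The first coordinate of the second equation follows from the first equation.) The
$\zeta^k$-eigenspace $H^{(k)}$ of $\tau$ corresponds to the functions supported on
$k\beta+\Z^r$.

By Verdier's theorem the groups $H_{r-1}(X_v,\Z)$ form a local system on a dense Zariski open
subset of $E\ne0$. Let $v$ lie in this subset, let $k$ be prime to $D$, and choose
$x\in K_{k\beta}$, so that $h(x)>0$. To $\gamma\in H^{(k)}$, moved continuously with $v$, we
attach the function
$$F_\gamma=\Gamma(h(x))\int_\gamma t^x\omega .$$
By (\ref{derivatives}) we have $\partial^mF_\gamma=\Gamma(h(u))I(u)$ with $u=x+Am$. Together
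with (\ref{periods}) this shows that $F_\gamma$ solves $H_A(-x)$. The map
$\gamma\mapsto F_\gamma$ commutes with monodromy, and we claim that it is bijective.

If $F_\gamma=0$, then $I$ vanishes on $x+\N A$. By Lemma \ref{descent}, with $c_i(u)=h(u)v_i$,
it vanishes on $k\beta+\Z^r$, so $\gamma=0$. Conversely, for $\Phi\in V_{k\beta}$ put
$I(u)=\Phi_u(v)/\Gamma(h(u))$ on $k\beta+\Z^r$, and $I=0$ elsewhere. Multiplying the vector
equation in (\ref{family}) by $1/\Gamma(h(u))$ gives the second equation of (\ref{periods}).
Applying $h$ to it and multiplying by $1/\Gamma(h(u)+1)$ gives the first. So $I$ belongs to a
class $\gamma\in H^{(k)}$, and $F_\gamma$ has the same Taylor series at $v$ as $\Phi_x$. In
view of Proposition \ref{families} this proves the claim, and $H^{(k)}\cong V_{k\beta}$.

Thus $V$ is isomorphic to the kernel of $P_D(\tau)$ on $H_{r-1}(X_v,\C)$, where $P_D$ is the
$D$-th cyclotomic polynomial. Since $P_D$ has integer coefficients, this kernel has a basis
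which is a $\Z$-basis of the kernel of $P_D(\tau)$ on $H_{r-1}(X_v,\Z)/{\rm torsion}$. That
lattice is preserved by monodromy.\qed

\end{document}
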